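# Knotted fields and fibrations for lemniscate knots: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bode, Dennis, Foster and King that the semiholomorphic polynomial of a sufficiently thin lemniscate braid vanishes, on the unit three-sphere, along the closure of that braid. After a change of coordinates, the field on the sphere depends smoothly on the thickness of the braid, and at thickness zero it is the braid polynomial itself. Their theorem, and its companion on fibrations, then each reduce to one strict inequality on a compact set. We also show that the hypothesis of the fibration theorem can be met whenever there are more strands than lobes.

## 1. Introduction

To put a prescribed knot into a physical field, one wants a formula for a complex function that vanishes exactly on that knot. The classical example is Brauner's polynomial $u^p-v^q$, whose zeros on
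$$S^3=\{(u,v)\in\mathbb C^2:|u|^2+|v|^2=1\}$$
form a torus link [2]. Perron [3], Rudolph [4] and Dennis et al. [5] found polynomials for the figure-8 knot. Bode, Dennis, Foster and King [1] placed these examples in a single family, the *lemniscate knots*. We recall their construction.

Fix positive integers $s,r,\ell$ with $\gcd(s,\ell)=1$, and real numbers $a,b>0$. The lemniscate braid has the $s$ strands
$$Z_j(h)=a\cos\theta_j+\mathrm i\,\frac b\ell\sin\ell\theta_j,\qquad \theta_j=\frac{rh+2\pi j}{s},\qquad j\in\mathbb Z/s\mathbb Z. \tag{1}$$
With the height $h$ read modulo $2\pi$, they form a closed braid $B\subset\mathbb C\times S^1$. This is the zero set of the braid polynomial
$$p(w,h)=\prod_j\bigl(w-Z_j(h)\bigr)=w^s+\sum_{k=0}^{s-1}\sum_{n\in\mathbb Z}c_{kn}\,w^k\mathrm e^{\mathrm inh}, \tag{2}$$
where the sum is finite (see Section 2). Let $f(w,v)$ be obtained from this sum by writing $v^n$ for $\mathrm e^{\mathrm inh}$ and $\bar v^{\,n}$ for $\mathrm e^{-\mathrm inh}$, for each $n>0$. The same recipe, applied to the strands $\lambda Z_j$ with $\lambda>0$, gives
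$$f_\lambda(u,v)=\lambda^sf(u/\lambda,v). \tag{3}$$
Braids in the unit disc are closed by the standard embedding of the open solid torus in $S^3$,
$$P(u,h)=\bigl(u,\sqrt{1-|u|^2}\,\mathrm e^{\mathrm ih}\bigr),\qquad |u|<1. \tag{4}$$
The lemniscate knot or link $L(s,r,\ell)$ is the closure of the strands $\lambda Z_j$, for any $\lambda>0$ small enough that they lie in the disc.

The main theorem of [1] says that $f_\lambda^{-1}(0)\cap S^3$ is $L(s,r,\ell)$ for all small $\lambda$. The difficulty is that $f_\lambda$ is designed to have the right zeros where $|v|=1$, and not on the sphere. The proof in [1] follows each root of $f_\lambda(\cdot,\rho\mathrm e^{\mathrm ih})$ as $\rho$ decreases from $1$. One must show that these paths stay apart, that each meets the sphere exactly once, and that sliding along them is an isotopy. Bode and Dennis [6, §II B] carry this out for general braids in four lemmas, and later constructions appeal to their argument [7, 8].

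Here we restrict to the sphere first and then let $\lambda$ pass through zero. There are then no paths to separate and no intersections with the sphere to locate or count. The ingredients are familiar. Formulas (3) and (4) are in [1], rescaling $u$ to recover a function on $\mathbb C\times S^1$ is used for mixed singularities in [9], and the stability of regular zero sets is a standard principle. Our contribution is to combine them so that one application of the implicit function theorem is enough. The only other substantial result needed for the main theorem is isotopy extension: a smooth isotopy of a link in $S^3$ extends to an ambient isotopy [10, Ch. 8].

Section 2 checks two elementary properties of the braid. Section 3 proves the theorems on nodal sets and fibrations, and Section 4 discusses their scope. The Appendix contains a separate result on the choice of $a$ and $b$, which the other proofs do not use.

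## 2. Lemniscate braids: strands and polynomials

*The roots of $p(\cdot,h)$ are simple.* Suppose that $Z_j(h)=Z_k(h)$ with $j\not\equiv k\pmod s$. Equality of the real parts forces $\theta_k\equiv-\theta_j\pmod{2\pi}$. Equality of the imaginary parts then gives $\sin\ell\theta_j=0$. Hence $\ell(\theta_j-\theta_k)\equiv2\ell\theta_j\equiv0\pmod{2\pi}$, so $s$ divides $\ell(j-k)$. This contradicts $\gcd(s,\ell)=1$.

*The expansion (2) exists.* The coefficients of $p$ are Laurent polynomials in $\zeta=\mathrm e^{\mathrm irh/s}$. Multiplying $\zeta$ by $\mathrm e^{2\pi\mathrm i/s}$ permutes the roots, and so leaves these coefficients unchanged. They therefore contain only integer powers of $\zeta^s=\mathrm e^{\mathrm irh}$.

## 3. Nodal sets and fibrations on the three-sphere

Put $R=1+\sum|c_{kn}|$. If $|w|\ge R$ and $|v|\le1$, then $|f(w,v)-w^s|\le(R-1)|w|^{s-1}<|w|^s$. Thus we have Cauchy's bound:
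$$\text{for }|v|\le1,\text{ all roots of }f(\cdot,v)\text{ lie in }|w|<R. \tag{5}$$

Let $M=\{|w|\le R\}\times S^1$. For $0<\lambda<1/R$, the map $P_\lambda(w,h)=P(\lambda w,h)$ embeds this compact solid torus in $S^3$ as the region $|u|\le\lambda R$. By (3) and (5), that region contains every zero of $f_\lambda$ on $S^3$. In these coordinates the field is
$$f_\lambda\circ P_\lambda=\lambda^sg_\lambda,\qquad g_\lambda(w,h)=f\bigl(w,\sqrt{1-\lambda^2|w|^2}\,\mathrm e^{\mathrm ih}\bigr). \tag{6}$$
The key observation is that $g_\lambda(w,h)$ is smooth in $(\lambda,w,h)$ for all $|\lambda|<1/R$, and that
$$g_0=p.$$
Write $J_\lambda$ for the real Jacobian determinant of $w\mapsto g_\lambda(w,h)$, so that $J_0=|\partial_wp|^2$.

**Theorem 3.1** ([1, Theorem III.1]). *Let $s,r,\ell$ be positive integers with $\gcd(s,\ell)=1$, and let $a,b>0$. There is an $\epsilon>0$ such that, whenever $0<\lambda<\epsilon$, the set $K_\lambda=f_\lambda^{-1}(0)\cap S^3$ is ambient isotopic to $L(s,r,\ell)$. Moreover, $0$ is a regular value of $f_\lambda|_{S^3}$.*

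*Proof.* Since $p$ has simple roots, the inequality
$$|J_\lambda|+|g_\lambda|>0\quad\text{on }M \tag{7}$$
holds at $\lambda=0$. By compactness it holds for $|\lambda|<\epsilon$, for some $0<\epsilon<1/R$. So $J_\lambda\neq0$ at each zero of $g_\lambda$, and $0$ is a regular value.

Project the zero set $\{(\lambda,w,h):|w|\le R,\ g_\lambda(w,h)=0\}$ to the strip $(\lambda,h)\in(-\epsilon,\epsilon)\times\mathbb R$. This projection is a local diffeomorphism by (5) and the implicit function theorem. It is proper because $w$ ranges over a compact disc, so it is a covering. As the strip is simply connected, the zero set is a disjoint union of smooth graphs $w=Z_j(\lambda,h)$, which at $\lambda=0$ are the strands (1).

Now fix $\lambda\in(0,\epsilon)$. The closed braids $g_\mu^{-1}(0)$, $0\le\mu\le\lambda$, thus form a smooth isotopy in $M$. The fixed embedding $P_\lambda$ carries it to a smooth isotopy from $P_\lambda(B)=L(s,r,\ell)$ to $K_\lambda$, which extends to an ambient isotopy. ∎

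The same coordinates deal with the phase. A *phase-critical point* of a complex function $g$ is a point at which $g\ne0$ and
$$\mathrm d\arg g=\operatorname{Im}(\bar g\,\mathrm dg)/|g|^2$$
vanishes. At such a point the image of $\mathrm dg$ lies in the real line spanned by $g$, so $\mathrm dg$ has rank at most one.

**Theorem 3.2** ([1, Theorem III.2]). *Suppose in addition that $p$ has no phase-critical point. Then for all small $\lambda>0$ the map $\arg f_\lambda:S^3\setminus K_\lambda\to S^1$ has no critical point and is a locally trivial fibration.*

*Proof.* At a point where $J_0=0$ we have $\partial_wp=0$, hence $p\neq0$, and the hypothesis gives $\partial_h\arg p\ne0$. The inequality
$$|J_\lambda|+\bigl|\operatorname{Im}(\overline{g_\lambda}\,\partial_hg_\lambda)\bigr|>0\quad\text{on }M \tag{8}$$
therefore holds at $\lambda=0$, and by compactness for all small $\lambda$. Both terms vanish at a phase-critical point, so there is none in $P_\lambda(M)$.

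On the rest of $S^3$ we rotate $u$, as in [1]. There $w=u/\lambda$ has modulus greater than $R$, while the roots $w_j$ of $f(\cdot,v)$ have modulus less than $R$. Hence
$$\frac{\partial\arg f_\lambda}{\partial\arg u}=\sum_j\operatorname{Re}\frac1{1-w_j/w}>0.$$
So $\arg f_\lambda$ has no critical point on $S^3\setminus K_\lambda$.

Local triviality follows by the usual flow argument (cf. [11, §4]). Near a point of $K_\lambda$, the real and imaginary parts of $f_\lambda$ are two of three local coordinates, since $0$ is a regular value. Take there the vector field that rotates these two coordinates at unit angular speed. On $S^3\setminus K_\lambda$, take any field along which $\arg f_\lambda$ has derivative $1$. A partition of unity gives a smooth field on $S^3$ that vanishes on $K_\lambda$ and increases $\arg f_\lambda$ at unit rate elsewhere. Its flow exists for all time, preserves $S^3\setminus K_\lambda$ and carries fibres to fibres. This gives the local trivialisations. ∎

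This completes the proof of the two theorems of [1]. That paper checks the hypothesis of Theorem 3.2 numerically in examples, and leaves open whether suitable $a$ and $b$ always exist. Some trigonometric parametrisation without phase-critical points is known to exist, because the braid is homogeneous [6], but it need not have the form (1); see [7, §VI]. In the range $\ell<s$, which is the convention of [1, §II], it is enough to flatten the Lissajous figure.

**Theorem 3.3.** *Let $1\le\ell<s$ with $\gcd(s,\ell)=1$. There is a $\delta=\delta(s,\ell)>0$ such that $p$ has no phase-critical point if $0<b/a<\delta$, for every $r$. For such $a$ and $b$, the map $\arg f_\lambda$ fibres the complement of $K_\lambda$ for all small $\lambda>0$.*

We defer the calculation to the Appendix.

## 4. Discussion

The proofs of Theorems 3.1 and 3.2 use only that $p$ is monic in $w$, has simple roots, and has trigonometric polynomials as coefficients. They apply without change to the rotating and cabled braids of [1] and to the general Fourier braids of [6]. Unlike [6], we have not given a formula for $\epsilon$. In Theorem 3.1, any $\epsilon<1/R$ for which (7) holds throughout $|\lambda|<\epsilon$ will do.

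Theorem 3.1, like the statement in [1], allows $\epsilon$ to depend on $r$. A remark following the proof in [1] asserts that it need not, but the dependence is necessary. Take $(s,\ell,a,b)=(2,1,3,1)$, so that
$$f(w,v)=w^2-4-4v^r-\bar v^{\,r},\qquad R=10,$$
and fix any $\lambda\in(0,1/10)$. On the two circles $|w\pm2|=1$ we have, for large $r$,
$$|g_\lambda-(w^2-4)|\le5(1-\lambda^2)^{r/2}<3\le|w^2-4|.$$
For every $h$, the function $g_\lambda(\cdot,h)$ then has no zero on either circle. It has winding number one around each, and so a zero inside each. Thus $K_\lambda$ is disconnected, although $L(2,r,1)$ is a knot for odd $r$.

## Appendix. Proof of Theorem 3.3

We study the motion of the critical values of the braid polynomial, as in [6, 7], starting from the flat limit $b=0$. Let $T_s$ and $U_{\ell-1}$ be the Chebyshev polynomials, given by $T_s(\cos\theta)=\cos s\theta$ and $U_{\ell-1}(\cos\theta)=\sin\ell\theta/\sin\theta$.

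*Proof.* Rescale $w$ by $a$, and put $t=rh$ and $\beta=b/(a\ell)$. Up to a positive factor, $p$ becomes
$$q(w,t,\beta)=2^{s-1}\prod_j\bigl(w-\cos\theta_j-\mathrm i\beta\sin\ell\theta_j\bigr),\qquad\theta_j=\frac{t+2\pi j}s,$$
which does not involve $r$. It is defined for all real $\beta$, is $2\pi$-periodic in $t$, and satisfies
$$\overline{q(\bar w,t,\beta)}=q(w,t,-\beta)=q(w,-t,\beta). \tag{9}$$

Below, $O(\beta^n)$ means $\beta^n$ times a smooth function. We claim that
$$q=T_s(w)-\cos t-\mathrm i\beta s\sin t\;U_{\ell-1}(w)+O(\beta^2). \tag{10}$$
By continuity we may assume $\sin t\ne0$. The numbers $\cos\theta_j$ are then $s$ distinct roots of $T_s-\cos t$, which identifies the term of order zero. The coefficient of $\beta$ in $q$ has degree less than $s$ in $w$, and its value at $\cos\theta_j$ is
$$-\mathrm i\sin(\ell\theta_j)\,T_s'(\cos\theta_j)=-\mathrm is\sin t\;U_{\ell-1}(\cos\theta_j).$$
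Since $\deg U_{\ell-1}<s$, these $s$ values prove (10).

The zeros $x_k=\cos(k\pi/s)$, $0<k<s$, of $T_s'$ are simple. For small $\beta$, the zeros of $\partial_wq$ are therefore $s-1$ smooth functions $z_k(t,\beta)$, periodic in $t$, with $z_k(t,0)=x_k$. Any phase-critical point lies on one of these curves. Fix $k$ and put
$$V(t,\beta)=q(z_k(t,\beta),t,\beta),\qquad Q=\operatorname{Im}(\overline V\,\partial_tV).$$
Since $\partial_tV=\partial_tq$ at $z_k$, it suffices to show that $Q$ has no zero for small $\beta>0$.

Let $\sigma=(-1)^k$ and $\kappa=s\sin(\ell k\pi/s)/\sin(k\pi/s)$. Coprimality gives $\kappa\ne0$. By (10),
$$V=\sigma-\cos t-\mathrm i\kappa\beta\sin t+O(\beta^2).$$
By (9), changing the sign of $\beta$ conjugates $V$, so $Q$ is odd in $\beta$. Hence
$$Q=\kappa\beta\,\bigl(1-\sigma\cos t+\beta^2W(t,\beta)\bigr) \tag{11}$$
with $W$ real, smooth and periodic in $t$. The term $1-\sigma\cos t$ is positive except at $t_0=k\pi\pmod{2\pi}$, where it vanishes. It is enough to prove that $W(t_0,0)>0$. For then, when $\beta$ is small, $W>0$ on a fixed interval about $t_0$, and outside that interval $1-\sigma\cos t$ dominates $\beta^2W$.

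Since $-t_0\equiv t_0\pmod{2\pi}$, (9) shows that $q(\cdot,t_0,\beta)$ has real coefficients and is even in $\beta$. Thus $V(t_0,\beta)$ is real, and $z_k(t_0,\beta)=x_k+O(\beta^2)$. At $t=t_0$ the angles $\theta_j$ include $\pm k\pi/s$, so
$$q(w,t_0,\beta)=\bigl((w-x_k)^2+\beta^2\sin^2(\ell k\pi/s)\bigr)H(w,\beta),$$
where $H$ is a polynomial with
$$H(x_k,0)=\tfrac12T_s''(x_k)=-\frac{\sigma s^2}{2\sin^2(k\pi/s)}.$$
It follows that $V(t_0,\beta)=-\tfrac12\sigma\kappa^2\beta^2+O(\beta^3)$. Multiplying by $\operatorname{Im}\partial_tV(t_0,\beta)=-\sigma\kappa\beta+O(\beta^2)$ gives
$$Q(t_0,\beta)=\tfrac12\kappa^3\beta^3+O(\beta^4).$$
Comparison with (11) yields $W(t_0,0)=\kappa^2/2>0$. There are finitely many $k$, so a single $\delta$ serves for all of them. The last assertion of the theorem follows from Theorem 3.2. ∎
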